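\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\defas}{\coloneqq}
\newcommand{\until}{\,..\,}
\newcommand{\fin}{\text{\$}}
\newcommand{\sep}{{\diamond}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\title{\Large The Value Functions of POMDPs and Hidden Stochastic Games\\ with Long-run Average Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
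\maketitle

\begin{abstract}
We determine which functions of the transition probabilities and the initial belief are long-run values of finite Partially Observable Markov Decision Processes (POMDPs). They are exactly the lower semicomputable functions that are convex in the belief and obey two elementary bounds. We solve the same problem for the uniform value of zero-sum hidden stochastic games, where the answer is given by limit computable functions. In particular, the values of rational POMDPs are exactly the left computably enumerable numbers in $[0,1]$. Moreover, the value can be uncomputable everywhere, or discontinuous almost everywhere, on an open set of transition functions with a given support.
\end{abstract}

\section{Introduction}

A Partially Observable Markov Decision Process (POMDP) describes a decision-maker who controls a finite Markov chain and learns about its state only through signals. With a single signal, it is a blind MDP, or probabilistic automaton \cite{Rabin63}. With two opposed players who see the same signals, it is a hidden stochastic game. This paper concerns the long-run average reward in these models.

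When the state is observed, the long-run value is a simple object. It is a semialgebraic function of the transition probabilities \cite{BK76}, and it is continuous as long as their supports do not change \cite{Solan03}. Much less is known when the state is hidden. POMDPs have a value \cite{RSV02,VZ16}, but no algorithm approximates it \cite{MHC03}. Chatterjee, Saona and Ziliotto \cite{CSZ22} proved that finite-memory strategies are $\eps$-optimal. They deduced that the value can be approximated from below, and that it is lower semi-continuous in the transition function. Hidden stochastic games need not have a uniform value \cite{Z16}. Recent work has isolated subclasses of these models in which approximation is possible \cite{ACL26,CLSZ26,FGKPV26}.

These results do not tell us what the value can be. Undecidability is a property of the family of all POMDPs. It leaves open that each individual value is computable, that each value function is piecewise smooth, or that bad behaviour requires exact coincidences between transition probabilities.

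We settle these questions by describing all value functions.
\begin{itemize}
\item {\em POMDPs.} The properties that follow from the finite-memory theorem of \cite{CSZ22} are also sufficient: every function that has them is exactly the value of a finite POMDP, and even of a probabilistic automaton (Theorem \ref{theo: POMDP}).

\item {\em Games.} The uniform values of finite hidden stochastic games are exactly the limit computable functions that obey a Lipschitz condition in the belief (Theorem \ref{theo: games}).

\item {\em Universality.} One blind MDP with one adjustable probability realizes all convex Lipschitz functions of the belief, up to an affine change of values. Likewise, all lower semi-continuous functions of the transitions occur for POMDPs, provided they are bounded away from zero, and all functions of Baire class one occur for games (Corollary \ref{cor: universal}).

\item {\em Typical transition functions.} No coincidence between probabilities is needed (Theorem \ref{theo: open}). On an open set of transition functions with a given support, the value can be discontinuous almost everywhere. On another such set, the memory needed for $\eps$-optimality outgrows every computable function of $1/\eps$ (Corollary \ref{cor: typical}).
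\end{itemize}

The form of these statements follows the characterization of entropies of multidimensional shifts by Hochman and Meyerovitch \cite{HM10}. Several tools come from the theory of probabilistic automata. Checking a counter machine by weak equality tests, in repeated rounds, is due to Freivalds \cite{F81} and to Condon and Lipton \cite{CL89}. Gimbert and Oualhadj \cite{GO10} found an automaton whose value jumps at a threshold. That paper and \cite{FGHO14} share one random transition among many states, and \cite{FGHO14} proves an undecidability result that is insensitive to the numerical probabilities. Real probabilities are used to store infinite sequences in \cite{DY18}. Rote \cite{Rote25} proves that an exact threshold problem is undecidable for one fixed automaton, with the initial belief as input.

These works separate two cases of a decision problem. To our knowledge, no characterization of the values was known, even for blind MDPs with rational data. The new ingredients are a scoring rule under which false computations bring no gain at all, a test through which the transition probabilities enter the computation, and a way to let two players compete with such scores.

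\section{Model and statement of results}

\subsection{Model}

We write $\Delta(\mc C)$ for the set of probability distributions on a finite set $\mc C$, $\delta_c$ for the Dirac measure at $c$, and $[a\until b]$ for the integers between $a$ and $b$.

A POMDP consists of finite sets $\mc K,\mc A,\mc S$ of states, actions and signals, a transition function $q\colon\mc K\times\mc A\to\Delta(\mc K\times\mc S)$ and a reward function $g\colon\mc K\times\mc A\to[0,1]$. The first state is drawn from an initial belief $p$ and is not revealed. If action $a$ is played in state $k$ at stage $t$, the reward is $G_t=g(k,a)$, and the next state and a signal are drawn from $q(k,a)$. Only the signal is observed. A strategy $\sigma$ maps past actions and signals to an action. Its long-run reward and the value are
\[
\gamma^p_\infty(\sigma)\defas\EE^p_\sigma\Big(\liminf_{n\to\infty}\frac1n\sum_{t=1}^nG_t\Big),\qquad v_\infty(p)\defas\sup_\sigma\gamma^p_\infty(\sigma).
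\]
The model is \emph{blind} if there is only one signal. It has a \emph{reachability reward} if $g$ is the indicator of an absorbing state $\top$. A strategy has \emph{finite memory} if a finite-state transducer implements it.

\begin{theorem}[Chatterjee, Saona and Ziliotto \cite{CSZ22}]\label{theo: CSZ}
In every POMDP and for every initial belief $p$, the value $v_\infty(p)$ is the supremum of $\gamma_\infty^p(\sigma)$ over finite-memory strategies.
\end{theorem}

A \emph{hidden stochastic game} has the same description with $\mc A=\mc A^1\times\mc A^2$. Two players choose their actions simultaneously, may randomize, and observe all past actions and signals. Player 1 maximizes and Player 2 minimizes. In both models, $v_n(p)$ denotes the value for the expected average of the first $n$ rewards. The game has \emph{uniform value} $v$ at $p$ if, for every $\eps>0$, there are $n_0$ and a strategy for each player with the following property. For all $n\ge n_0$ and against every opposing strategy, that of Player 1 yields an expected $n$-stage average of at least $v-\eps$, and that of Player 2 yields at most $v+\eps$. We call such strategies \emph{$\eps$-optimal}. In this case $v_n(p)\to v$.

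Fix integers $d\ge0$ and $r\ge1$, and set
\[
\Theta\defas(0,1)^d,\qquad\Delta\defas\Delta([1\until r]),\qquad\rho(\theta)\defas\prod_{j=1}^d\theta_j(1-\theta_j).
\]
If $d=0$, then $\Theta$ is a point and $\rho=1$.

\begin{Definition}[Parametric model]
A \emph{parametric} POMDP or game has rational rewards and a state space containing $[1\until r]$. Its transition probabilities are polynomials in $\theta_1,1-\theta_1,\dots,\theta_d,1-\theta_d$ with nonnegative rational coefficients, for $\theta\in\Theta$. Its \emph{value function} maps $(\theta,p)\in\Theta\times\Delta$ to the value at the initial belief $p$. For a game, this means the uniform value, which is required to exist at every $(\theta,p)$.
\end{Definition}

The case $d=0$ is that of rational models. The set of all transition functions with a given support is also a parametric model: write each distribution as $(\theta_1,(1-\theta_1)\theta_2,\dots)$, with separate parameters for each state-action pair.

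\begin{Definition}[Admissible function]
A function $f\colon\Delta\to[0,1]$ is \emph{admissible} if its positively homogeneous extension $\hat f$ to $\RR_+^r$ is nondecreasing and $1$-Lipschitz for $\|\cdot\|_1$. Equivalently,
\begin{equation}\label{eq: admissible}
\hat f(z)-\hat f(z')\le\sum_{k=1}^r(z_k-z_k')^+\qquad\text{for all }z,z'\in\RR^r_+.
\end{equation}
\end{Definition}

\begin{Remark}\label{rem: admissible}
The functions $p\mapsto p\cdot x$ with $x\in[0,1]^r$ are admissible. Admissibility is preserved by suprema, infima, pointwise limits and $f\mapsto1-f$. For every Lipschitz function $f$ on $\Delta$, the function $\frac12+\eps f$ is admissible when $\eps>0$ is small.
\end{Remark}

By a \emph{box} we mean a product of bounded open intervals with rational endpoints. A set is \emph{computably enumerable} (c.e.) if an algorithm lists its elements.

\begin{Definition}[Computability]
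A function $F\colon\Theta\times\Delta\to[0,1]$ is \emph{lower semicomputable} if there is a c.e.\ set of pairs $(U,c)$, with $U$ a box and $c$ rational, such that $F(z)$ is the supremum of $c$ over the pairs with $z\in U$. A sequence $(F_n)$ is \emph{computable} if one algorithm, given $n$, lists such sets for both $F_n$ and $1-F_n$. A function is \emph{limit computable} if it is the pointwise limit of a computable sequence.
\end{Definition}

Without the algorithms, these are the definitions of lower semi-continuous functions, sequences of continuous functions, and functions of Baire class one.

\subsection{Contribution}

\begin{theorem}\label{theo: POMDP}
For $F\colon\Theta\times\Delta\to[0,1]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $F$ is the value function of a parametric POMDP.
\item[(ii)] $F$ is the value function of a parametric blind MDP with a reachability reward.
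\item[(iii)] $F$ is lower semicomputable, and $F(\theta,\cdot)$ is convex and admissible for every $\theta$. Moreover, for each $k\in[1\until r]$, either $F(\cdot,\delta_k)=0$, or $F(\cdot,\delta_k)\ge c\rho^\nu$ for some $c>0$ and $\nu\in\NN$.
\end{enumerate}
\end{theorem}

With two players, convexity, semi-continuity and the lower bound all disappear.

\begin{theorem}\label{theo: games}
For $F\colon\Theta\times\Delta\to[0,1]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $F$ is the value function of a parametric hidden stochastic game.
\item[(ii)] $F$ is the value function of a parametric blind game in which, for all $\theta$, $p$ and $\eps>0$, both players have pure finite-memory $\eps$-optimal strategies.
\item[(iii)] $F$ is limit computable, and $F(\theta,\cdot)$ is admissible for every $\theta$.
\end{enumerate}
\end{theorem}

In a parametric model, one parameter may govern many transitions. The next result does without such ties.

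\begin{theorem}\label{theo: open}
Let $d\ge1$ and $\delta\in(0,1)$, and let $F\colon\Theta\to[\delta,1]$ be lower semicomputable. There is a blind MDP with a reachability reward and a given initial state, with the following properties. All transitions are deterministic, except at $d+1$ state-action pairs, each of which has two possible successors. If the first successors have probabilities $\theta_1,\dots,\theta_d,\eta$, then the value is $F(\theta)$, for all $\theta\in\Theta$ and $\eta\in(0,\delta]$.
\end{theorem}

\begin{Remark}
The models that we build have many states besides $[1\until r]$, so $\Delta$ is a face of their belief simplex. We do not try to minimize the number of states.
\end{Remark}

Section \ref{sec: consequences} draws consequences from the three theorems, and Section \ref{sec: examples} illustrates the method. Section \ref{sec: structure} states two key lemmas and uses them to construct the models of Theorems \ref{theo: POMDP} and \ref{theo: games}. Sections \ref{sec: certificates} and \ref{sec: coins} prove these lemmas and Theorem \ref{theo: open}. The necessity of the conditions (iii) and Corollary \ref{cor: universal} are proved in the appendices.

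\section{Consequences of the results}\label{sec: consequences}

\subsection{Complexity}

A real number is \emph{left-c.e.} if it is the supremum of a computable sequence of rationals. It is \emph{limit computable} if it is the limit of such a sequence. The case $d=0$, $r=1$ of Theorems \ref{theo: POMDP} and \ref{theo: games} reads as follows.

\begin{Corollary}
The values of rational POMDPs with a given initial state are exactly the left-c.e.\ numbers in $[0,1]$. The uniform values of rational hidden stochastic games with a given initial state are exactly the limit computable numbers in $[0,1]$.
\end{Corollary}

For instance, Chaitin's halting probability $\Omega$ is the value of a probabilistic automaton. There are also limit computable numbers $x$ for which neither $x$ nor $1-x$ is left-c.e. Hence approximation from one side, as in \cite{CSZ22}, is impossible for some individual games, even though both players have finite-memory $\eps$-optimal strategies.

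\subsection{Universal models}

If one real probability may be chosen freely, the computability conditions become topological ones, and a single model suffices.

\begin{Corollary}\label{cor: universal}
Fix $d$ and $r$. There are a blind MDP and a blind game, both with parameters $(\theta,\xi)\in\Theta\times(0,1)$, with the following properties. Let $F\colon\Theta\times\Delta\to[0,1]$ be admissible in $p$.
\begin{enumerate}
\item If $F$ is lower semi-continuous, convex in $p$ and bounded away from $0$, then for some $\xi$ the blind MDP has value $F(\theta,p)$ for all $(\theta,p)$.
\item If $F$ is of Baire class one, then for some $\xi$ the game has uniform value $F(\theta,p)$ for all $(\theta,p)$.
\end{enumerate}
\end{Corollary}

Take $d=0$ and recall Remark \ref{rem: admissible}. Up to an affine change of values, one blind MDP then produces every convex Lipschitz function on $\Delta$, and one blind game produces every Lipschitz function.

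\subsection{Typical transition functions}

Let $\mc O\defas(0,1)\times(0,1/2)$. For $d=1$ and $\delta=1/2$, this is an open subset of the set of \emph{all} transition functions that have the support given by Theorem \ref{theo: open}.

\begin{Corollary}\label{cor: typical}
There are two blind MDPs, each with only two random transitions, of probabilities $\theta$ and $\eta$, that behave as follows on $\mc O$.
\begin{enumerate}
\item In the first, the value is $1$ when $\theta$ is rational and less than $1$ for almost every $\theta$. In particular, it is discontinuous almost everywhere.
\item In the second, the value is $(1+\Omega)/2$ everywhere. Fix a point of $\mc O$ and a computable function $f\colon\NN\to\NN\setminus\{0\}$. For all large $n$, the value exceeds by more than $2^{-n}$ both $v_{f(n)}$ and the long-run reward of every strategy with at most $f(n)$ memory states.
\end{enumerate}
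\end{Corollary}

\begin{proof}
Enumerate the rationals as $(t_i)_{i\ge1}$ and let $O_n\defas\bigcup_i(t_i-2^{-n-i},t_i+2^{-n-i})$. The intersection of the $O_n$ is a null set that contains the rationals. For the first claim, apply Theorem \ref{theo: open} to $F=\frac12+\sum_{n\ge1}2^{-n-1}\mathbf 1_{O_n}$.

For the second, take $F=(1+\Omega)/2$. Recall that $\Omega$ is left-c.e., and that a prefix-free program printing its first $n$ binary digits has length at least $n-O(1)$ \cite{Chaitin75}. Choose a closed rational rectangle in $\mc O$ that contains the given point. Let $y_n$ be the maximum, over this rectangle, of $v_{f(n)}$ and of the long-run rewards of the strategies with at most $f(n)$ memory states. Given $n$, we can compute $y_n$ to any precision (see Appendix \ref{app: necessity}). Since the reward is a reachability reward, $y_n\le F$. If the claim fails at $n$, then $F-y_n\le2^{-n}$. The first $n$ digits of $\Omega$ can then be recovered from $n$ and $O(1)$ further bits, which is impossible for large $n$.
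\end{proof}

Empirical frequencies are rational. So, in the first model, estimating the transitions from data and solving the estimated model is an inconsistent estimator of the value, for almost every true model in $\mc O$.

\section{Examples}\label{sec: examples}

Our models are played in rounds. In each round, the decision-maker plays a word $u$. The play then ends with reward $1$ or $0$, with small probabilities proportional to two weights $W(u)$ and $Z(u)$, and otherwise it starts again. Repeating $u$ forever yields $W(u)/(W(u)+Z(u))$, so only the ratio of the weights matters.

\begin{Example}[A jump]
Take one letter $e$, with $W(e^n)=\theta^n$ and $Z(e^n)=2^{-n}$. The value is $1$ if $\theta>1/2$, and $1/2$ otherwise. This is the phenomenon found in \cite{GO10}.
\end{Example}

\begin{Example}[Two tests]
Let $\psi(y)\defas(y+1/y)/2$ for $y>0$. Then $\psi\ge1$, $\psi(1)=1$, and $\psi(y)<2$ implies $1/4<y<4$. Suppose that the decision-maker writes two integers $a,b$ in unary. The penalty $\psi(4^{a-b})$ is $1$ if $a=b$ and exceeds $2$ otherwise. The penalty $\psi(\theta^a2^b)$ is below $2$ only if $|\log_2\theta+b/a|<2/a$. For every real $\theta\in(0,1)$, it can be brought arbitrarily close to $1$ with $a$ arbitrarily large. The decision-maker can thus report $\theta$ to any precision, and is penalized for a wrong report.
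\end{Example}

\begin{Example}[An exact score]
Suppose that the decision-maker makes claims $x\in[0,1]$ about a number $f>0$. Every claim has a penalty $\Phi\ge1$. Claims below $f$ can be made with $\Phi=1$, while claims above $f$ have $\Phi\ge2$. Let a word consist of $m$ claims. We add the claims and multiply the penalties, and score the word by
\[
\frac{x_1+\dots+x_m}{m+L\,\Phi_1\cdots\Phi_m},\qquad\text{where }L\ge1/f.
\]
With $j$ false claims, the score is at most $(fm+j)/(m+L2^j)\le f$. With many true claims, it approaches $f$. The supremum is therefore exactly $f$, although each test has bounded strength.
\end{Example}

\section{Structure of the proof}\label{sec: structure}

\subsection{Two key lemmas}

Let $\Lambda$ be the semiring of functions on $\Theta$ generated by the nonnegative rationals and by $\theta_j^{\pm1}$ and $(1-\theta_j)^{\pm1}$. A \emph{series} over a finite alphabet $\Sigma$ is a map $f\colon\Sigma^*\to\Lambda$. We usually omit the argument $\theta$, and we extend by zero any series that is defined only on a language. A series is \emph{recognizable} if a finite weighted automaton computes it, that is, if
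\[
f(a_1\cdots a_n)=\alpha M(a_1)\cdots M(a_n)\beta
\]
for a row $\alpha$, square matrices $M(a)$ and a column $\beta$ with entries in $\Lambda$.

We use the standard closure properties \cite[Chapter 1]{BR11}. Indicators of regular languages are recognizable. Recognizable series are closed under sums, multiplication by elements of $\Lambda$, pointwise products, and the concatenation $(f*f')(u)=\sum_{u=u_1u_2}f(u_1)f'(u_2)$. If $f$ is recognizable and vanishes on the empty word, then $f+f*f+\cdots$ is recognizable.

The first lemma turns series into a blind MDP.

\begin{Lemma}[Rounds]\label{lem: rounds}
Let $W_k,Z_k$, for $k\in[1\until r]$, be recognizable series over $\Sigma$. There are a function $\kappa\colon\Theta\to(0,1]$ and a parametric blind MDP, with actions $\Sigma\cup\{\fin\}$ and absorbing states $\top,\bot$, such that the following holds for all $k\in[1\until r]$ and $u\in\Sigma^*$. Playing $u\fin$ from state $k$ leads
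\[
\text{to $\top$ with probability }\kappa^{|u|+1}W_k(u),\qquad\text{to $\bot$ with probability }\kappa^{|u|+1}Z_k(u),
\]
and back to $k$ otherwise. Only the action $\fin$ leads from other states into $\top$ or $\bot$.

If $d\ge1$, the next state is a deterministic function of the state, the action, and a fixed number of independent tosses of coins with biases $\theta_1,\dots,\theta_d$.
\end{Lemma}

The second lemma lets the decision-maker prove statements about $\theta$. A \emph{list} is a nonempty finite sequence of vectors of $[0,1)^r$ with dyadic coordinates. For a set $\mc E$ of pairs $(U,X)$, with $U\subset\RR^d$ a box and $X$ a list, put
\[
\mc E(\theta)\defas\{X:(U,X)\in\mc E\text{ for some }U\ni\theta\}.
\]
A \emph{marked word} is a word over $\Sigma\times\{0,1\}$, in which the letters with bit $1$ are called marked. Marks serve only in games, where they are placed by the opponent.

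\begin{Lemma}[Certificates]\label{lem: certificates}
Let $\mc E$ be c.e. There are an alphabet $\Sigma$, some of whose letters are called \emph{closing}, a regular language $\mc C\subset\Sigma^*$ of \emph{certificates}, and a recognizable series $\Phi$ on $\mc C$. Each certificate $w$ displays a list $X(w)$, whose length $\ell(w)$ is the number of closing letters in $w$. The following properties hold.
\begin{enumerate}
\item For all $\theta$ and $w\in\mc C$, we have $\Phi(w)\ge1$. If $\Phi(w)<2$, then $X(w)\in\mc E(\theta)$.
\item If $X\in\mc E(\theta)$, then the infimum of $\Phi(w)$ over the certificates with $X(w)=X$ is $1$.
\item For a marked certificate $w$, let $x(w)$ be the $i$-th vector of $X(w)$ if the $i$-th closing letter is the first marked one, and the last vector if no closing letter is marked. Then $x_k(w)$ and $1-x_k(w)$ are recognizable series, for each $k$.
\end{enumerate}
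\end{Lemma}

\subsection{Scores}

Fix a c.e.\ set $\mc E$ and $L\in\Lambda$ with $L\ge1$. Put $\Psi(w)\defas(1+2^{-\ell(w)})\Phi(w)$, and let $\sep$ be a new letter. For a marked word $u=w_1\sep w_2\sep\cdots w_m\sep$ made of $m\ge1$ certificates, define the \emph{scores}
\begin{equation}\label{eq: scores}
W_k(u)\defas\sum_{i=1}^mx_k(w_i),\qquad Z_k(u)\defas\sum_{i=1}^m\big(1-x_k(w_i)\big)+L\prod_{i=1}^m\Psi(w_i).
\end{equation}
On all other words, the scores are zero. The factorization of $u$ is unique, so the closure properties show that the scores are recognizable. Write $W=(W_1,\dots,W_r)$, and similarly for $Z$. The total
\[
T(u)\defas W_k(u)+Z_k(u)=m+L\prod_{i=1}^m\Psi(w_i)
\]
depends neither on $k$ nor on the marks.

\begin{Lemma}[Honest words]\label{lem: honest}
Fix $\theta$, $p$ and $f\in\RR$. Suppose that $\mc E(\theta)$ contains arbitrarily long lists all of whose vectors satisfy $p\cdot x\ge f$. Then for every $m\ge1$ there is a word $u$ such that, however it is marked,
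\[
m\le T(u)\le m+2L\qquad\text{and}\qquad p\cdot W(u)\ge fm.
\]
\end{Lemma}

\begin{proof}
By property 2, a long enough list of this kind has a certificate $w$ with $\Psi(w)^m\le2$. Take $u=(w\sep)^m$.
\end{proof}

\subsection{Linear minorants}

Three elementary facts will provide the sets $\mc E$.

\begin{Lemma}\label{lem: semidecidable}
Let $F$ be lower semicomputable. The pairs $(P,\varphi)$, where $P\subset\Theta\times\Delta$ is a compact rational polytope and $\varphi$ is a rational affine function with $\varphi<F$ on $P$, form a c.e.\ set, uniformly in the algorithm for $F$.
\end{Lemma}

\begin{proof}
By compactness, $\varphi<F$ on $P$ if and only if $P$ is covered by the sets $U\cap\{\varphi<c\}$ for finitely many listed pairs $(U,c)$. For a given finite family, this is decidable.
\end{proof}

A \emph{minorant} of $F$ is a pair $(U,x)$, with $U$ a box, $\overline U\subset\Theta$ and $x\in[0,1)^r$ dyadic, such that $p\cdot x<F(\theta,p)$ on $\overline U\times\Delta$.

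\begin{Lemma}\label{lem: minorants}
Let $F>0$ be lower semi-continuous, and convex and admissible in $p$. Then $F(\theta,p)$ is the supremum of $p\cdot x$ over the minorants $(U,x)$ with $\theta\in U$.
\end{Lemma}

\begin{proof}
The supremum is at most $F$. Both are Lipschitz in $p$, so we may assume that $p$ has full support. Let $y$ be a subgradient at $p$ of the convex function $\hat F(\theta,\cdot)$. Admissibility gives $y\in[0,1]^r$. Homogeneity gives $p\cdot y=F(\theta,p)$, and $p'\cdot y\le F(\theta,p')$ for all $p'$.

Given $\eps\in(0,1)$, choose a dyadic $x\ge0$ with $(1-\eps)y_k-\eps\le x_k\le(1-\eps)y_k$ for all $k$. Then $p\cdot x\ge F(\theta,p)-2\eps$. The open set $\{(\theta',p'):p'\cdot x<F(\theta',p')\}$ contains $\{\theta\}\times\Delta$. Since $\Delta$ is compact, it contains $\overline U\times\Delta$ for a small box $U\ni\theta$.
\end{proof}

\begin{Lemma}\label{lem: two points}
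If $f$ is admissible and $p,p'\in\Delta$, there is $y\in[0,1]^r$ with $p\cdot y\ge f(p)$ and $p'\cdot y\le f(p')$.
\end{Lemma}

\begin{proof}
For $\alpha\in[0,1]$, the maximum over $y\in[0,1]^r$ of $\alpha(p\cdot y-f(p))+(1-\alpha)(f(p')-p'\cdot y)$ is
\[
\sum_k\big(\alpha p_k-(1-\alpha)p'_k\big)^+-\hat f(\alpha p)+\hat f((1-\alpha)p'),
\]
which is nonnegative by \eqref{eq: admissible}. By the minimax theorem, one $y$ makes the expression nonnegative for all $\alpha$. Take $\alpha=1$ and $\alpha=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo: POMDP}}\label{sec: proof POMDP}

Clearly (ii) implies (i), and Appendix \ref{app: necessity} shows that (i) implies (iii). Assume (iii).

If $F(\cdot,\delta_k)=0$, then $\hat F$ does not depend on the $k$-th coordinate, because it is nondecreasing and subadditive. We can then realize $F$ on the remaining coordinates and add a state $k$ that leads to $\bot$ under every action. So assume that $F(\cdot,\delta_k)\ge c\rho^\nu$ for every $k$, with $c\in(0,1]$ rational. Put $L\defas r/(c\rho^\nu)\in\Lambda$. Monotonicity of $\hat F$ gives
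\[
F(\theta,p)\ge\max_kp_kF(\theta,\delta_k)\ge1/L(\theta).
\]
Let $\mc E$ consist of the pairs $(U,(x,\dots,x))$, with lists of every length, such that $(U,x)$ is a minorant of $F$. It is c.e.\ by Lemma \ref{lem: semidecidable}. Take the scores \eqref{eq: scores}, restricted to words without marks. Fix $(\theta,p)$ and write $F$ for $F(\theta,p)$.

Suppose that $u$ consists of $m$ certificates, of which $j$ have $\Phi\ge2$. The others display lists of $\mc E(\theta)$, so their vectors satisfy $p\cdot x\le F$. Since $FL\ge1$,
\begin{equation}\label{eq: sound}
p\cdot W(u)\le Fm+j\le F\,(m+L2^j)\le F\,T(u).
\end{equation}
The inequality $p\cdot W(u)\le F\,T(u)$ also holds for all other words, since both sides vanish. Conversely, let $0\le f<F$. Lemmas \ref{lem: minorants} and \ref{lem: honest} give, for each $m$, a word with $p\cdot W(u)/T(u)\ge fm/(m+2L)$. Hence
\begin{equation}\label{eq: ratio}
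\sup_{u:\,T(u)>0}\frac{p\cdot W(u)}{T(u)}=F.
\end{equation}

Apply Lemma \ref{lem: rounds}, with reward $1$ in $\top$ and $0$ elsewhere. The long-run reward of a strategy is its probability of reaching $\top$. A strategy is a sequence of rounds $u_1\fin\,u_2\fin\cdots$, possibly with an infinite last part that contains no $\fin$. Given that round $i$ is reached, it absorbs the play with probability $h_i\defas\kappa^{|u_i|+1}T(u_i)$, whatever the initial state in $[1\until r]$. With $\mu_i\defas\prod_{i'<i}(1-h_{i'})$, the long-run reward from $p$ is
\[
\sum_i\mu_i\,\kappa^{|u_i|+1}\,p\cdot W(u_i)\le F\sum_i\mu_ih_i\le F.
\]
Repeating forever a word with $T(u)>0$ yields $p\cdot W(u)/T(u)$. By \eqref{eq: ratio}, the value is $F$. \qed

\subsection{Proof of Theorem \ref{theo: games}}

Again (ii) implies (i), and Appendix \ref{app: necessity} shows that (i) implies (iii). The remaining implication follows from a slightly stronger statement.

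\begin{Proposition}\label{prop: games}
Let $(F_n)$ be a computable sequence. There is a parametric blind game with the following property. Suppose that, for some $\theta$, the functions $F_n(\theta,\cdot)$ converge pointwise to an admissible function $F(\theta,\cdot)$. Then, at this $\theta$ and for every $p\in\Delta$, the game has uniform value $F(\theta,p)$, and both players have pure finite-memory $\eps$-optimal strategies for all $\eps>0$.
\end{Proposition}

\begin{proof}
\emph{The game.} Let $(p^i)_{i\ge1}$ be a computable sequence that is dense in $\Delta$ and consists of rational points. Let $\mc E$ be the set of pairs $(U,(x^1,\dots,x^\ell))$ with $\overline U\subset\Theta$ such that, for some $n\ge\ell$,
\begin{equation}\label{eq: claims}
p^i\cdot x^i<F_n(\theta',p^i)+1/\ell\qquad\text{for all }\theta'\in\overline U\text{ and }i\in[1\until\ell].
\end{equation}
Define $\mc E'$ in the same way from $1-F_n$. Both sets are c.e.\ by Lemma \ref{lem: semidecidable}. Take $L=1$, and let $W,Z,T$ and $W',Z',T'$ be the corresponding scores, over disjoint alphabets. With a new letter $\sharp$, the series
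\[
W^*_k(u\sharp u')\defas W_k(u)+Z'_k(u'),\qquad Z^*_k(u\sharp u')\defas Z_k(u)+W'_k(u')
\]
are recognizable. Their sum is $T(u)+T'(u')$. Apply Lemma \ref{lem: rounds} to them, and add to each non-absorbing state a \emph{turn} in $\{1,2\}$, initially $1$.

An action of either player consists of a letter and a bit. In turn $1$, Player 1 chooses the next letter of $u$, and the bit of Player 2 is its mark. When Player 1 chooses $\sharp$, the turn passes to Player 2. In turn $2$, Player 2 chooses the next letter of $u'$, and the bit of Player 1 is its mark. When Player 2 chooses $\fin$, the round ends and the turn returns to Player 1. The reward is $1$ in $\top$ and in turn $2$. It is $0$ in $\bot$ and in turn $1$. Thus each player gets the worst reward while writing. Both players can follow the turn from the actions.

Fix $\theta$ as in the statement, $p\in\Delta$ and $\eps>0$, and write $F$ for $F(\theta,p)$. We construct a strategy with which Player 1 guarantees $F-3\eps$. We may assume that $b\defas F-2\eps\ge0$.

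\smallskip\noindent\emph{Step 1: marking the words of Player 2.} Choose $i$ with $\|p^i-p\|_1\le\eps/4$. Choose $\ell_0\ge\max(i,4/\eps)$ such that $|F_n(\theta,p^i)-F(\theta,p^i)|\le\eps/4$ for all $n\ge\ell_0$. In turn $2$, Player 1 places a mark whenever at least $i-1$ closing letters have appeared since the last $\sep$ or $\sharp$. This selects the $i$-th vector of every list that has one.

Call a certificate of Player 2 \emph{good} if $\Phi<2$ and its list has length at least $\ell_0$. By the definition of $\mc E'$, its selected vector $x$ satisfies
\[
p\cdot x\le p^i\cdot x+\eps/4\le1-F(\theta,p^i)+3\eps/4\le1-F+\eps.
\]
Every other certificate has $\Psi\ge1+2^{-\ell_0}$. Let $C\defas\sup_{j\ge0}\big(j-\eps(1+2^{-\ell_0})^j\big)^+$, which is finite. If $u'$ has $m'$ certificates and $j$ of them are not good, then
\[
p\cdot W'(u')\le(1-F+\eps)m'+j\le(1-F+2\eps)T'(u')+C.
\]
Therefore, for every word $u'$ of Player 2, including those with zero scores,
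\begin{equation}\label{eq: player 2}
p\cdot Z'(u')\ge b\,T'(u')-C.
\end{equation}

\smallskip\noindent\emph{Step 2: the word of Player 1.} Fix $\ell$. For each $s\le\ell$, apply Lemma \ref{lem: two points} to $p$ and $p^s$, and round the result down. This gives a dyadic vector $x^s\in[0,1)^r$ with
\[
p\cdot x^s\ge F-\eps\qquad\text{and}\qquad p^s\cdot x^s\le F(\theta,p^s).
\]
For $n$ large, the inequalities \eqref{eq: claims} hold at $\theta$. By continuity of $F_n$, they hold on the closure of a small box around $\theta$. So $(x^1,\dots,x^\ell)\in\mc E(\theta)$. Apply Lemma \ref{lem: honest} with $m\ge(C+2)/\eps$. It gives a word $u$ such that, however it is marked,
\[
p\cdot W(u)\ge(F-\eps)m\ge b\,(m+2)+C\ge b\,T(u)+C.
\]
Player 1 writes $u\sharp$ in every round. Together with the marking rule, this is a pure finite-memory strategy. Adding \eqref{eq: player 2}, we get in every completed round
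\begin{equation}\label{eq: round}
p\cdot W^*(u\sharp u')\ge b\,\big(T(u)+T'(u')\big).
\end{equation}

\smallskip\noindent\emph{Step 3: long horizons.} There are no signals and the strategy of Player 1 is pure, so it suffices to consider a fixed sequence of actions of Player 2. Let $\mu(t)$ be the probability that the play is not absorbed at stage $t$. Absorption probabilities do not depend on the initial state in $[1\until r]$. Hence, by \eqref{eq: round}, the state at stage $t$ is $\top$ with probability at least $b(1-\mu(t))$. Consequently,
\[
\EE(G_t)\ge b-\mu(t)\,\mathbf 1_{\{\text{stage $t$ is in turn }1\}}.
\]
Each round has $|u|+1$ stages in turn $1$. We bound the sum of the values of $\mu$ at the beginnings of the rounds that start in the first $n$ stages. Fix an integer $R\ge1$. A round of length at most $R$ absorbs with conditional probability at least $\kappa^R$, since $T(u)\ge1$. Such rounds therefore contribute at most $\kappa^{-R}$ in total. At most $n/R$ longer rounds are completed by stage $n$, and at most one round is unfinished. Thus
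\[
\EE\Big(\frac1n\sum_{t=1}^nG_t\Big)\ge b-(|u|+1)\Big(\frac{\kappa^{-R}+1}{n}+\frac1R\Big).
\]
Choose $R$ large and then $n_0$ large. The right-hand side is at least $F-3\eps$ for all $n\ge n_0$, whatever Player 2 does.

The same three steps apply to Player 2, with the reward $1-g$, the admissible function $1-F(\theta,\cdot)$, and the roles of $\mc E$ and $\mc E'$ exchanged. None of them uses the order of the two turns within a round.
\end{proof}

\section{Certificates and proof of Lemma \ref{lem: certificates}}\label{sec: certificates}

\subsection{Notation}

We encode lists by words over the output alphabet $([1\until r]\times\{0,1\})\cup\{\bullet\}$. A word that ends with $\bullet$ splits into blocks, each ending with $\bullet$. In a block, the symbols $(k,\beta)$, read in order, give the binary digits after the point of the $k$-th coordinate of one vector. Every such word encodes a list, and every list has an encoding.

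For integers $a\ge1$ and $b=(b_1,\dots,b_d)\in\NN^d$, put
\[
V(a,b)\defas\prod_{j=1}^d\big[2^{-(b_j+2)/a},\,2^{-(b_j-2)/a}\big].
\]
Let $\mc R$ be the set of triples $(a,b,o)$ such that $V(a,b)\subset U$ and $o$ encodes $X$, for some $(U,X)\in\mc E$. The inclusion is decided by comparing $a$-th powers of rationals, so $\mc R$ is c.e.

A nondeterministic counter machine has a finite control graph, whose edges are called instructions. Each instruction increments a counter, decrements a positive counter, or checks that a counter is zero, and it may print one output symbol. There is such a machine with the following property: started with counter values $(a,b,0,\dots,0)$, it has a run to its final state with output $o$ if and only if $(a,b,o)\in\mc R$. Indeed, the machine can guess and print $o$ while storing a code of $o$ in a counter, and then run a semi-decision procedure for $\mc R$, by Minsky's theorem \cite{Minsky67}. Let $h$ be its number of counters, and let $\partial_l(t)\in\{-1,0,1\}$ be the effect of instruction $t$ on counter $l$.

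\subsection{Definition of the certificates}

The alphabet $\Sigma$ consists of the instructions and of letters $e_1,\dots,e_h$. The closing letters are the instructions that print $\bullet$. A word $c\in e_1^*\cdots e_h^*$ describes counter values, and $c[l]$ denotes its number of letters $e_l$. A \emph{certificate} is a word
\[
w=c_0\,t_1\,c_1\cdots t_n\,c_n,\qquad c_i\in e_1^*\cdots e_h^*,
\]
that satisfies three conditions.
\begin{itemize}
\item The instructions $t_1,\dots,t_n$ form a path from the initial to the final control state, and their output ends with $\bullet$.
\item We have $c_0[l]=0$ for $l>d+1$.
\item If $t_i$ checks that counter $l$ is zero, then $c_{i-1}[l]=0$.
\end{itemize}
These conditions define a regular language. Let $X(w)$ be the list encoded by the output. Put
\[
a\defas c_0[1],\qquad b_j\defas c_0[j+1],\qquad D_{i,l}\defas c_i[l]-c_{i-1}[l]-\partial_l(t_i).
\]
The certificate describes a true run exactly when all the integers $D_{i,l}$ vanish. With $\psi(y)=(y+1/y)/2$, define
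\[
\Phi(w)\defas\prod_{l=1}^h\prod_{i=1}^n\psi\big(4^{D_{i,l}}\big)\cdot\prod_{j=1}^d\psi\big(\theta_j^{\,a}\,2^{b_j}\big).
\]

\subsection{Proof of Lemma \ref{lem: certificates}}

\emph{The series $\Phi$ is recognizable.} By closure under pointwise products, we may treat each $j$ and each $l$ separately, and only on certificates. The factor $\psi(\theta_j^a2^{b_j})$ is the average of two series. The first multiplies by $\theta_j$ for each $e_1$, and by $2$ for each $e_{j+1}$, before the first instruction. The second uses the inverse weights.

For a counter $l$, set $s_0=s_{n+1}=0$ and expand the product:
\[
\prod_{i=1}^n\psi\big(4^{D_{i,l}}\big)=\sum_{s_1,\dots,s_n\in\{-1,1\}}\ \prod_{i=0}^n4^{(s_i-s_{i+1})c_i[l]}\ \prod_{i=1}^n\frac{4^{-s_i\partial_l(t_i)}}2.
\]
The following automaton, with states $(s,s')\in\{-1,0,1\}^2$, computes this sum. Its initial states are $(0,\pm1)$ and its final states are $(\pm1,0)$. Counter letters do not change the state. In state $(s,s')$, the letter $e_l$ has weight $4^{s-s'}$ and the other counter letters have weight $1$. If $s'\ne0$, an instruction $t$ leads to each state $(s',s'')$ with weight $4^{-s'\partial_l(t)}/2$.

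\smallskip\noindent\emph{Property 1.} Every factor of $\Phi$ is at least $1$. If $\Phi(w)<2$, every factor is below $2$, so every argument of $\psi$ lies in $(1/4,4)$. Hence all $D_{i,l}$ vanish, and $w$ describes a true run. Therefore $a\ge1$ and $V(a,b)\subset U$ for some $(U,X(w))\in\mc E$. The inequalities $1/4<\theta_j^a2^{b_j}<4$ give $\theta\in V(a,b)$. Thus $X(w)\in\mc E(\theta)$.

\smallskip\noindent\emph{Property 2.} Let $(U,X)\in\mc E$ with $\theta\in U$, and let $\zeta\in(0,1)$. By Dirichlet's simultaneous approximation theorem, there are arbitrarily large integers $a$, and integers $b_j$, such that
\[
|a\log_2\theta_j+b_j|\le\zeta\qquad\text{for all }j.
\]
The $b_j$ are nonnegative, because $\log_2\theta_j<0$. The set $V(a,b)$ contains $\theta$, and its diameter tends to $0$ as $a$ grows. For large $a$ it is contained in $U$, so the machine has a true run from $(a,b,0,\dots,0)$ that prints an encoding of $X$. Its certificate satisfies $\Phi(w)\le\psi(2^\zeta)^d$, and this bound tends to $1$ as $\zeta\to0$.

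\smallskip\noindent\emph{Property 3.} We use a variant of Rabin's automaton for binary expansions \cite{Rabin63}. Fix $k$. A probabilistic automaton starts each output block undecided. While undecided, upon reading a digit $(k,\beta)$, it adopts the bit $\beta$ with probability $1/2$. If it is still undecided at the end of the block, it adopts $0$. The adopted bit is $1$ with probability equal to the $k$-th coordinate of the vector of that block.

At each closing letter, the automaton stores the adopted bit in place of the previous one. After the first marked closing letter, it keeps the stored bit forever. The final stored bit is $1$ with probability $x_k(w)$ and $0$ with probability $1-x_k(w)$. Both series are therefore recognizable. \qed

\section{Coins and proofs of Lemma \ref{lem: rounds} and Theorem \ref{theo: open}}\label{sec: coins}

\subsection{Proof of Lemma \ref{lem: rounds}}

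For each $k$, take the direct sum of automata for $W_k$ and $Z_k$. This gives
\[
W_k(u)=\alpha M(u)\beta,\qquad Z_k(u)=\alpha M(u)\beta',
\]
where $M(u)$ is the product of the matrices of the letters of $u$. Add a new state $k$, with outgoing weights $\alpha M(a)$ and final weights $\alpha\beta$ and $\alpha\beta'$. We may then assume that $\alpha$ is the unit vector at $k$. Regard $\beta$ and $\beta'$ as the weights of edges labelled $\fin$ that lead to $\top$ and $\bot$. Use disjoint state sets for different $k$, and add an idle state to each of them.

We will choose $\kappa$ so that each edge of weight $\lambda$ can be followed with probability $\kappa\lambda$. Under a letter of $\Sigma$, the remaining probability goes to the idle state, which these letters do not change. Under $\fin$, the remaining probability goes to $k$, and so does the idle state. Summing over paths then gives the stated probabilities.

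If $d=0$, a small positive rational $\kappa$ will do. Let $d\ge1$. Choose positive integers $Q,s$ such that, for every edge weight $\lambda$, the function $Q\rho^s\lambda$ is a polynomial in the $\theta_j$ and $1-\theta_j$ with nonnegative integer coefficients. Using $\theta_j+(1-\theta_j)=1$, make all these polynomials homogeneous of one common degree $n$ in each pair $(\theta_j,1-\theta_j)$. Let $H$ be the sum of all their coefficients. Choose $t$ so large that $\binom{2t}t\ge H$ and $\kappa\defas Q\rho^{s+t}\le1$ on $\Theta$.

Toss each coin $n+2t$ times. A monomial of $\kappa\lambda$ has the form $\prod_j\theta_j^{a_j+t}(1-\theta_j)^{n-a_j+t}$. The number of outcomes that have exactly this probability is
\[
\prod_{j=1}^d\binom{n+2t}{a_j+t}\ge\binom{2t}t\ge H.
\]
We can therefore assign disjoint sets of outcomes to the edges that leave a given state with a given label, so that an edge of weight $\lambda$ receives probability $\kappa\lambda$. The unassigned outcomes carry the remaining probability. All transition probabilities are then polynomials of the required form. \qed

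\subsection{Proof of Theorem \ref{theo: open}}

Apply Section \ref{sec: proof POMDP} to $F$, with $r=1$. Let $\mc K$ be the state space and $\Sigma\cup\{\fin\}$ the action set of the resulting blind MDP. By Lemma \ref{lem: rounds}, its next state is $\phi(k,a,\omega)$, where $\phi$ is deterministic and $\omega\in\{0,1\}^J$ is a sequence of tosses. Say that the $i$-th toss uses coin $j(i)$.

We route all tosses of a coin through one state. That state cannot remember where the play came from, so the decision-maker must supply this information. A monitor, which holds most of the probability, enforces the correct sequence of actions.

\smallskip\noindent\emph{Working states.} These are the pairs $(k,\omega)$, with $k\in\mc K$ and $\omega$ a binary word of length at most $J$, and three states $c_j,c_j^0,c_j^1$ for each coin. Consider the following actions, where $|\omega|<J$ in the first and third.
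\begin{itemize}
\item $\mathrm{load}_{k,\omega}$ moves $(k,\omega)$ to $c_{j(|\omega|+1)}$.
\item $\mathrm{toss}$ moves each $c_j$ to $c_j^1$ with probability $\theta_j$, and to $c_j^0$ otherwise.
\item $\mathrm{store}_{k,\omega}$ moves each $c_j^\beta$ to $(k,\omega\beta)$.
\item $\mathrm{apply}_a$ moves each $(k,\omega)$ with $|\omega|=J$ to $(\phi(k,a,\omega),\emptyset)$.
\end{itemize}
These actions leave all other working states unchanged. Let $\tau$ be the concatenation of the words $\mathrm{load}_{k,\omega}\,\mathrm{toss}\,\mathrm{store}_{k,\omega}$ over all pairs $(k,\omega)$ with $|\omega|<J$, in order of increasing $|\omega|$. On the states $(k,\emptyset)$, the word $\tau\,\mathrm{apply}_a$ has the same effect as the original action $a$.

\smallskip\noindent\emph{The monitor.} Add two actions, $\mathrm{open}$ and $\mathrm{close}$. A \emph{legal round} for $u=a_1\cdots a_n\in\Sigma^*$ is the word
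\[
\mathrm{open}\ \ \tau\,\mathrm{apply}_{a_1}\cdots\tau\,\mathrm{apply}_{a_n}\ \ \tau\,\mathrm{apply}_{\fin}\ \ \mathrm{close}.
\]
Legal rounds form a regular language. Add an initial state $\mathrm{start}$, new absorbing states $\top$ and $\bot$, and the states of a deterministic automaton, the monitor, that reads a legal round after its first letter. The reward is the indicator of the new state $\top$.

From $\mathrm{start}$, the action $\mathrm{open}$ leads to the working state $(1,\emptyset)$ with probability $\eta$, and to the initial state of the monitor otherwise. Every other action leads from $\mathrm{start}$ to $\bot$. The monitor returns to $\mathrm{start}$ when a legal round is completed. It moves to $\bot$ at the first action that does not continue a legal round. The action $\mathrm{open}$ leaves the working states unchanged. The action $\mathrm{close}$ moves $(\top,\emptyset)$ to $\top$, $(\bot,\emptyset)$ to $\bot$, and all other working states to $\mathrm{start}$. The only random transitions are those at $(c_j,\mathrm{toss})$ and $(\mathrm{start},\mathrm{open})$.

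\smallskip\noindent\emph{The value.} From $\mathrm{start}$, the legal round for $u$ leads to $\top$ with probability $\eta\kappa^{|u|+1}W_1(u)$, to $\bot$ with probability $\eta\kappa^{|u|+1}Z_1(u)$, and to $\mathrm{start}$ otherwise. By \eqref{eq: ratio}, the value is at least $F(\theta)$.

Conversely, take any sequence of actions and consider its maximal initial succession of legal rounds, finite or infinite. Let $\mu$ be the probability of not being absorbed during these rounds. By \eqref{eq: sound}, they lead to $\top$ with probability at most $F(\theta)(1-\mu)$. If there are finitely many, the remaining actions are of one of three kinds.
\begin{itemize}
\item They do not begin with $\mathrm{open}$. The play then moves to $\bot$.
\item They form an endless round that never becomes illegal. Then $\mathrm{close}$ is not played, and $\top$ is not reached.
\item They begin with $\mathrm{open}$ and later become illegal. With conditional probability $1-\eta$, the play is in the monitor at that moment and moves to $\bot$.
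\end{itemize}
In all cases, the long-run reward is at most $F(\theta)(1-\mu)+\eta\mu$. Since $\eta\le\delta\le F(\theta)$, this is at most $F(\theta)$. \qed

\appendix

\section{Necessity in Theorems \ref{theo: POMDP} and \ref{theo: games}}\label{app: necessity}

\subsection{POMDPs}

This direction is an effective form of the consequences of Theorem \ref{theo: CSZ} drawn in \cite{CSZ22}. Let $F$ be the value function of a parametric POMDP. For each $\theta$, it is the supremum of the linear functions $p\mapsto\sum_kp_k\gamma_\infty^{\delta_k}(\sigma)$, whose coefficients lie in $[0,1]$. Hence $F(\theta,\cdot)$ is convex and admissible.

By Theorem \ref{theo: CSZ}, we may restrict the supremum to finite-memory strategies, which can be enumerated. Such a strategy $\sigma$ induces a finite Markov chain on the pairs formed by a state and a memory state. The graph of this chain does not depend on $\theta$, and neither do its recurrent classes. The long-run reward is determined by the probabilities of entering these classes and by their stationary distributions. These quantities solve linear systems that are nonsingular for every $\theta\in\Theta$. So $\gamma_\infty^{\delta_k}(\sigma)$ is a rational function of $\theta$ without poles in $\Theta$, and it can be computed from $\sigma$.

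List the pairs $(U,c)$ for which some finite-memory $\sigma$ satisfies $\gamma^p_\infty(\sigma)>c$ on $U\cap(\Theta\times\Delta)$. For each $\sigma$, this condition is decidable by Tarski's theorem on real closed fields. Since these functions are continuous, the list shows that $F$ is lower semicomputable.

Suppose finally that $F(\theta^0,\delta_k)>0$ for some $\theta^0$. Then, under some finite-memory strategy, the chain started from $k$ can reach a recurrent state $y$ with reward $g_0>0$. This remains true for every $\theta$. Let $n$ be the number of states of the chain, and $\lambda(\theta)$ its least positive transition probability. The form of the transitions gives $\lambda\ge c\rho^\nu$ for some $c>0$ and $\nu\in\NN$.

The class of $y$ is entered with probability at least $\lambda^n$. Some state of that class has stationary probability at least $1/n$, and a path of length at most $n$ leads from it to $y$. So $y$ has stationary probability at least $\lambda^n/n$. Therefore $F(\cdot,\delta_k)\ge g_0\lambda^{2n}/n$, which is a bound of the required form. \qed

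\subsection{Games}

The number $v_n(\theta,p)$ is the value of the finite matrix game between the pure $n$-stage strategies. Its entries are polynomials in $(\theta,p)$ with rational coefficients, and they can be computed from $n$. Hence $v_n$ has a computable Lipschitz constant, and linear programming gives its values at rational points. Thus $(v_n)$ is a computable sequence, and the uniform value $F=\lim_nv_n$ is limit computable.

For a fixed pair of mixed strategies, the payoff is linear in $p$ with coefficients in $[0,1]$. By Remark \ref{rem: admissible}, each $v_n(\theta,\cdot)$ is admissible, and so is $F(\theta,\cdot)$. \qed

\section{Proof of Corollary \ref{cor: universal}}

Let $\chi\colon\RR\to[0,1]$ be the continuous $1$-periodic function that equals $0$ on $[0,1/6]$, equals $1$ on $[1/2,2/3]$, and is affine on the two remaining intervals. Put $\chi_i(\xi)\defas\chi(4^i\xi)$. For a nonempty set $\mc I\subset\NN$, let
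\[
\xi_{\mc I}\defas\sum_{i\in\mc I}2\cdot4^{-i-1}\in(0,1).
\]
The fractional part of $4^i\xi_{\mc I}$ lies in $[1/2,2/3]$ if $i\in\mc I$, and in $[0,1/6]$ otherwise. Hence $\chi_i(\xi_{\mc I})=\mathbf 1_{\{i\in\mc I\}}$.

\smallskip\noindent\emph{The blind MDP.} Let $(U_i,x^i)_{i\ge0}$ be a computable enumeration of the pairs formed by a box with closure in $\Theta$ and a dyadic vector of $[0,1)^r$, in which each pair occurs infinitely often. Define
\[
H(\theta,\xi,p)\defas\max\Big\{\xi,\ \sup_i\chi_i(\xi)\,\mathbf 1_{U_i}(\theta)\,p\cdot x^i\Big\}.
\]
This function is lower semicomputable, convex and admissible in $p$, and at least $\xi$. By Theorem \ref{theo: POMDP} with $d+1$ parameters, it is the value function of a blind MDP.

Given $F$ as in the first claim, choose $i_0$ with $4^{-i_0}\le\inf F$. Let $\mc I$ be the set of $i\ge i_0$ such that $(U_i,x^i)$ is a minorant of $F$. Every minorant occurs among these pairs, and $\xi_{\mc I}\le\inf F$. Lemma \ref{lem: minorants} gives $H(\theta,\xi_{\mc I},p)=F(\theta,p)$.

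\smallskip\noindent\emph{The game.} Let $(P_i)_{i\ge0}$ be a computable enumeration of the polynomials in $(\theta,p)$ with rational coefficients, truncated to $[0,1]$, in which each occurs infinitely often. Define a computable sequence by $H_{-1}\defas0$ and
\[
H_n(\theta,\xi,p)\defas\chi_n(\xi)P_n(\theta,p)+\big(1-\chi_n(\xi)\big)H_{n-1}(\theta,\xi,p).
\]
Take the game that Proposition \ref{prop: games} associates with $(H_n)$.

Let $F$ be as in the second claim. It is a pointwise limit of continuous functions. Apply the Weierstrass theorem on an increasing sequence of compact sets that exhausts $\Theta\times\Delta$. This gives indices $i_1<i_2<\cdots$ such that $P_{i_l}\to F$ pointwise. For $\mc I=\{i_1,i_2,\dots\}$, we have $H_n(\theta,\xi_{\mc I},p)=P_{i_l}(\theta,p)$ whenever $i_l\le n<i_{l+1}$. So $H_n(\theta,\xi_{\mc I},\cdot)$ converges to the admissible function $F(\theta,\cdot)$ for every $\theta$, and Proposition \ref{prop: games} applies. \qed

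\end{document}
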